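\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath,url}

\newtheorem{tm}{Theorem}
\newtheorem{pr}[tm]{Proposition}
\newtheorem{lm}[tm]{Lemma}
\newtheorem{co}[tm]{Corollary}
\newtheorem{df}[tm]{Definition}
\newtheorem{rmk}[tm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bbP}{\mathbf{P}}
\newcommand{\bbA}{\mathbf{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\pagestyle{plain}
\title{Rational solutions to Schubert problems on flag varieties}
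\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every Schubert problem on a flag variety of $\GL_n$ can have all of its solutions rational, over any field of large enough characteristic and over $\Q_p$ for all but finitely many $p$. For Grassmannians this is due to Vakil. The reason is that the field generated by the generic solutions contains no irrational algebraic number. Adjoining square roots of the local indices of $\bbA^1$-enumerative geometry adds at most $\sqrt{-1}$. For the lines meeting $2n-2$ codimension two planes in $\bbP^n$, we prove that over large finite fields the arithmetic count of Srinivasan and Wickelgren is the only restriction on fields of definition and indices. Over $\R$ we obtain less: any two solutions can be real.
\end{abstract}
\maketitle

\section{Introduction}

A smooth complex plane cubic has nine flexes, and it is classical that they are never all real. We recall an arithmetic explanation. The differences of the flexes are the $3$-torsion points of the Jacobian. By the Weil pairing, a field over which all nine are defined contains a primitive cube root of unity. This excludes $\R$, and it also excludes $\F_p$ and $\Q_p$ for every $p\equiv 2 \bmod 3$.

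The two lines meeting four lines in $\bbP^3$ behave differently. If the four lines form two intersecting pairs, then one solution joins the two intersection points and the other is the intersection of the two planes, so both are rational. A subtler restriction survives. Srinivasan and Wickelgren \cite{SW} attach to each solution a square class, its local index, and show that the indices of two rational solutions differ by a factor of $-1$.

In this paper we show that all Schubert problems in type $A$ follow the second pattern. No algebraic number is hidden in their solutions, and the only one that can be hidden in the square roots of their local indices is $\sqrt{-1}$.

Let $\Fl=\Fl(d_1,\ldots,d_s;n)$ be a partial or complete flag variety. A \emph{Schubert problem} on $\Fl$ is a list of $m$ Schubert conditions whose codimensions add up to $\dim\Fl$ and whose intersection number $c$ is positive. An \emph{instance} over a field $k$ is a choice of $m$ reference flags in $k^n$. Following Vakil \cite{Vakil}, we call the problem \emph{enumerative over $k$} if for some instance over $k$ the Schubert varieties meet transversely in $c$ points, all of them $k$-rational.

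\begin{tm}\label{main}
For every Schubert problem on $\Fl(d_1,\ldots,d_s;n)$ there is a constant $p_0$ such that, for all primes $p\geq p_0$, the problem is enumerative over $\Q_p$ and over every field of characteristic $p$.
\end{tm}

This follows from a statement about the generic instance. Let $K$ be the function field over $\Q$ of the space of instances. Let $E/K$ be the degree $c$ extension generated by one solution, and let $L/K$ be its Galois closure. An element $f\in E^*$ is a rational function of an instance together with a solution. We call it \emph{primitive} if its reduction modulo every prime is defined and nonzero. Jacobian determinants, which give the local indices, are primitive (Section~\ref{indices}). Fix primitive $f_1,\ldots,f_r$, and let $L'$ be obtained from $L$ by adjoining square roots of all their conjugates. The \emph{type} of a general instance over a finite field records the degree of each solution and, at each solution, which of the $f_j$ are squares.

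\begin{tm}\label{constants}
For every Schubert problem on $\Fl(d_1,\ldots,d_s;n)$ the following hold.
\begin{enumerate}
\item $\Q$ is algebraically closed in $L$. In particular, the arithmetic and geometric Galois groups of the problem coincide.
\item The algebraic closure of $\Q$ in $L'$ is $\Q$ or $\Q(\sqrt{-1})$.
\item There are probability measures $\mu_1,\mu_3$ on the set of types and a finite set of primes $S\ni 2$ with the following property. For $q$ prime to $S$, the proportion of instances over $\F_q$ of type $\tau$ is $\mu_{q \bmod 4}(\tau)+O(q^{-1/2})$. Under both measures, the degrees of the solutions are distributed as the cycle lengths of a random element of $\Gal(L/K)$.
\end{enumerate}
\end{tm}

The dependence on $q$ modulo $4$ found in \cite{SW} for four lines is therefore the only kind that can occur. There is also a consequence for enriched counts. Write $\GW(k)$ for the Grothendieck--Witt group of $k$ and $\langle a\rangle$ for the form $(x,y)\mapsto axy$. Write $\Tr$ for the transfer given by composing with the field trace, and put $h=\langle1\rangle+\langle-1\rangle$.

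\begin{co}\label{counts}
Let $f\in E^*$ be primitive. If the weighted count $\Tr_{E/K}\langle f\rangle$ is conserved, meaning that it lies in the image of $\GW(\Q)\to\GW(K)$, then it equals $a\langle1\rangle+b\langle-1\rangle$ for some integers $a,b$.
\end{co}

For the problem studied in \cite{SW} we can list all the restrictions over a large finite field. Let $n\geq3$ be odd and let $N=\frac{(2n-2)!}{n!(n-1)!}$. Consider $2n-2$ general codimension two planes in $\bbP^n_k$, with chosen equations, such that the lines $\ell$ meeting them all have separable fields of definition. Theorem~2 of \cite{SW} states that these lines satisfy
\begin{equation}\label{SWcount}
\sum_\ell \Tr_{k(\ell)/k}\langle i(\ell)\rangle=\tfrac N2\,h \qquad\text{in }\GW(k).
\end{equation}
Here $i(\ell)$ is the local index, recalled in Section~\ref{lines}.

\begin{tm}\label{converse}
For each odd $n\geq 3$ there is a constant $q_0$ such that the following holds for all odd prime powers $q\geq q_0$. Let $e_1+\cdots+e_t=N$ and let $a_j\in\F_{q^{e_j}}^*$. The following are equivalent.
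\begin{enumerate}
\item There is a transverse configuration over $\F_q$ whose solutions $\ell_1,\ldots,\ell_t$ have fields of definition $\F_{q^{e_j}}$ and indices $a_j$ up to squares.
\item $\sum_j\Tr_{\F_{q^{e_j}}/\F_q}\langle a_j\rangle=\frac N2h$.
\end{enumerate}
\end{tm}

The question behind Theorem~\ref{main} was first asked over $\R$, by Fulton \cite[p.~55]{Fulton} for enumerative problems in general and by Sottile \cite{SottileReal} for flag varieties. \emph{We do not settle it over $\R$}, nor at the finitely many primes that Theorem~\ref{main} leaves out. The best we can prove there is the following, which holds in every Lie type.

\begin{tm}\label{pairs}
Let $G$ be a split reductive group over a field $k$, and let $P$ be a parabolic subgroup. For any Schubert problem on $G/P$, the field generated by the generic instance and any two of its solutions is purely transcendental over $k$.

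Suppose that $k$ is infinite and the generic instance is transverse. Then a Zariski dense set of instances over $k$ has at least $\min(c,2)$ rational solutions, and the problem is enumerative over $k$ if $c\leq3$.
\end{tm}

\begin{rmk}
Sottile \cite{SottileLines} proved that Schubert problems of lines are enumerative over $\R$. Vakil \cite{Vakil} extended this to all Grassmannians, and treated large finite fields and fields with an implicit function theorem as well. He noted that a conjectural degeneration rule would give the same results for flag varieties. Mukhin, Tarasov and Varchenko \cite{MTV} gave explicit real instances on Grassmannians. The corresponding statement for flag varieties is false, although it appears to survive for monotone instances \cite{RSSS}.
\end{rmk}

Vakil's proof follows the solutions through a degeneration in which every multiplicity is one. No such degeneration is known for general flag varieties. The recent positive rule of Hodges and Yin \cite{HY} has multiplicities, and these come from binomial equations whose solutions can involve roots of unity. We therefore do not try to locate the solutions. Instead we spread the problem out over $\Z$ and use the fact that it is generically transverse modulo \emph{every} prime. An algebraic number in $L$ then generates an everywhere unramified field, and by Minkowski's theorem it is rational. This is exactly what fails for the flexes, whose general instance is not transverse in characteristic $3$.

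Transversality in all characteristics is a theorem of Hodges and Yin \cite[Theorem~1.3, Corollary~1.4]{HY}. To keep the paper self-contained we derive it from a dimension count of Lusztig \cite[\S12]{Lusztig}, and we claim no novelty for the statement. The use of Minkowski's theorem to prove geometric connectedness is standard in arithmetic geometry. The decomposition used for Theorem~\ref{pairs} is due to Deodhar \cite{Deodhar} and Curtis \cite{Curtis}. For Theorem~\ref{converse} we use Harris's method for computing monodromy \cite{Harris}. The permutations of the lines alone have been studied in \cite{EH,BMS,SoW}, and what we add is the action on the square roots of the indices.

Corollary~\ref{counts} is related to the integrality theorems of Bachmann and Wickelgren \cite{BW} for Euler numbers of vector bundles, but it needs neither a vector bundle nor an orientation. For other enriched Schubert counts, see \cite{Wendt,BL}.

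\subsection{Outline}
Section~\ref{setup} constructs a model of a Schubert problem over $\Z$ and shows that it is generically finite \'etale modulo each prime. Section~\ref{minkowski} determines the fields of constants. Section~\ref{twosolutions} treats pairs of solutions. Section~\ref{lines} computes the monodromy of the lines together with their indices. In Section~\ref{proofs} we assemble the proofs and give two examples.

\section{Incidence schemes, transversality, and local indices}\label{setup}

\subsection{The incidence scheme}
The \emph{position} of $V\in\Fl$ relative to a complete flag $F$ is the array of numbers $\dim(V_i\cap F_j)$. The flags $V$ in a given position $w$ form a Schubert cell $\Omega_w(F)$. Fix a Schubert problem $w_1,\ldots,w_m$. Let $\calB$ be the product of $m$ copies of the scheme of complete flags over $\Z$, and let
\[
X=\{(V,F^1,\ldots,F^m): V\in\Omega_{w_a}(F^a)\text{ for all }a\}\subset\Fl\times\calB .
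\]
The projection $X\to\Fl$ is Zariski locally trivial, and its fiber is a product of orbits of a parabolic subgroup. So $X$ is smooth over $\Z$, and its fibers are geometrically irreducible of the same dimension as those of $\calB$. Let $\pi\colon X\to\calB$ be the other projection. In the notation of the introduction, $K=\Q(\calB)$ and $E=\Q(X)$.

\subsection{Lusztig's dimension count}
In this subsection $k$ is algebraically closed, of any characteristic.

Take a finite graph without loops. Each edge gives two opposite arrows $g$ and $\bar g$. We write $s(g)$ and $t(g)$ for source and target, and we choose signs $\epsilon(g)=-\epsilon(\bar g)$. Let $W=(W_i)$ be a collection of finite dimensional vector spaces indexed by the vertices. Let $\Lambda(W)$ be the variety of tuples of linear maps $x_g\colon W_{s(g)}\to W_{t(g)}$ such that all long enough compositions vanish and
\[
\sum_{t(g)=i}\epsilon(g)\,x_gx_{\bar g}=0\qquad\text{for every vertex } i .
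\]

\begin{lm}[Lusztig]\label{lusztig}
$\dim\Lambda(W)\leq r(W):=\sum_{\text{edges }\{i,j\}}\dim W_i\cdot\dim W_j$.
\end{lm}

\begin{proof}
We induct on $\sum\dim W_i$, and may assume $W\neq0$. Put $W^i=\bigoplus_{t(g)=i}W_{s(g)}$. The maps into and out of $W_i$ assemble to $\iota_i=(\epsilon(g)x_g)\colon W^i\to W_i$ and $o_i=(x_{\bar g})\colon W_i\to W^i$. The relation at $i$ reads $\iota_io_i=0$. Since long compositions vanish, some $\iota_i$ is not surjective. So it suffices to bound the locus where the image $W_i'$ of $\iota_i$ has codimension $e$, for fixed $i$ and $e\geq1$.

Let $w=\dim W_i$. The subspace $W_i'$ moves in a Grassmannian of dimension $e(w-e)$. Fix it, and let $W'$ be $W$ with $W_i$ replaced by $W_i'$. Then $x$ restricts to a point of $\Lambda(W')$. To recover $x$ from this restriction one must extend $o_i$ from $W_i'$ to $W_i$, with values in $\ker\iota_i$. This kernel has dimension $\dim W^i-w+e$. So the locus has dimension at most
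\[
e(w-e)+r(W')+e(\dim W^i-w+e)=r(W')+e\dim W^i=r(W).\qedhere
\]
\end{proof}

For a partial or complete flag $V$, let $\mathfrak n(V)$ be the space of endomorphisms of $k^n$ that carry each step of $V$ into the previous one.

\begin{pr}[Hodges--Yin]\label{transverse}
There is a dense open subset of $\calB_k$ over which any Schubert cells $\Omega_{v_1}(F^1),\ldots,\Omega_{v_m}(F^m)$ meet transversely at each of their common points. In particular, they have no common point if their codimensions add up to more than $\dim\Fl$.
\end{pr}

\begin{proof}
The trace pairing identifies the cotangent space of $\Fl$ at $V$ with $\mathfrak n(V)$. It identifies the conormal space of the cell through $V$ relative to $F$ with $\mathfrak n(V)\cap\mathfrak n(F)$. So a failure of transversality at $V$ gives elements $\xi_a\in\mathfrak n(V)\cap\mathfrak n(F^a)$, not all zero, with $\sum\xi_a=0$.

Let $\mathcal N$ be the variety of all tuples $(F^a,\xi_a)_a$ such that $\xi_a\in\mathfrak n(F^a)$, $\sum\xi_a=0$, and every product of $n$ of the $\xi_a$ is zero. It contains the tuples just described, and it is stable under simultaneous scaling of the $\xi_a$. It therefore suffices to show that $\dim\mathcal N\leq\dim\calB_k$. Then the points of $\mathcal N$ with some $\xi_a\neq0$ project to a subset of $\calB_k$ of smaller dimension.

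Consider the star-shaped graph with $m$ arms, where each arm carries the spaces $k^1,\ldots,k^{n-1}$ and the center carries $k^n$. Take a point of $\mathcal N$ and a basis of each $F^a_j$ with $j<n$. Assign to the inward arrows the inclusions $F^a_j\to F^a_{j+1}$, with sign $+1$. Assign to the outward arrows the maps $\xi_a\colon F^a_{j+1}\to F^a_j$, with sign $-1$.

The relations along the arms say that $\xi_a$ commutes with the inclusions and kills $F^a_1$. The relation at the center is $\sum\xi_a=0$. A long path uses at least $n$ outward arrows, so it acts by zero. We obtain a point of $\Lambda(W)$, from which the flags, the $\xi_a$ and the bases can be recovered. By Lemma~\ref{lusztig},
\[
\dim\mathcal N+m\sum_{j<n}j^2\leq m\sum_{j<n}j(j+1).
\]
Hence $\dim\mathcal N\leq m\binom n2=\dim\calB_k$.
\end{proof}

\begin{co}\label{etale}
There is an open subscheme $U\subset\calB$, meeting the fiber over every prime, such that $X_U\to U$ is finite \'etale of degree $c$. For every instance in $U$, the fiber of $\pi$ is the whole intersection of the closed Schubert varieties.
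\end{co}

\begin{proof}
Let $\overline X\subset\Fl\times\calB$ be the closed set where $V$ lies in all $m$ closed Schubert varieties. It contains $X$ as an open subset. Let $Z$ be the union of $\overline X\setminus X$ with the locus in $X$ where $\pi$ is not \'etale. Then $Z$ is closed, and so is its image in $\calB$. Let $U$ be the complement of that image.

Take a general point of $\calB(\overline\F_p)$. By Proposition~\ref{transverse}, no point of $\overline X\setminus X$ lies over it, and the differential of $\pi_{\overline\F_p}$ is bijective at each point of $X$ over it. Since $X$ and $\calB$ are smooth over $\Z$, the map $\pi$ is \'etale at those points. So $U$ meets $\calB_{\F_p}$. Over $U$ the map $\pi$ is proper and \'etale. Since $U$ is connected, its degree can be computed in characteristic zero, where it is $c$.
\end{proof}

\subsection{Local indices}\label{indices}

\begin{df}
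A function $f\in\Q(X)^*$ is \emph{primitive} if it is a unit at the generic point of $X_{\F_p}$ for every prime $p$.
\end{df}

Since $X_{\F_p}$ is an irreducible divisor with equation $p$, every nonzero rational function is a rational multiple of a primitive one.

Bruhat cells give open subschemes of $X$ and of $\calB$ that are affine spaces over $\Z$. By Corollary~\ref{etale}, the Jacobian determinant $J$ of $\pi$ in such coordinates is primitive. The local $\bbA^1$-degree at a simple solution $x$ with separable residue field is $\Tr_{k(x)/k}\langle J(x)\rangle$; see \cite{KW,SW}. Other coordinates and trivializations over $\Z$ multiply $J$ by a primitive function.

Given primitive $f_1,\ldots,f_r$, we remove from $U$ the images of their zeros and poles in $X_U$. These images are closed. They contain no fiber of $U$, because $X_U\to U$ is finite and no $X_{\F_p}$ is a zero or a pole. So we may, and will, assume that the $f_j$ are units on $X_U$.

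\section{The field of constants}\label{minkowski}

Let $Y\to U$ be the Galois closure of $X_U\to U$. It is connected and finite \'etale, with function field $L$. For each prime $p$, choose a point of $Y$ over the generic point of $U_{\F_p}$; this is possible by Corollary~\ref{etale}. Since $Y$ is smooth over $\Z$, the local ring at that point is a discrete valuation ring with uniformizer $p$. We obtain a valuation
\[
v_p\colon L^*\to\Z\qquad\text{with } v_p(p)=1 .
\]
Every conjugate of $f_j$ is a unit on $Y$, so it has valuation zero.

\begin{pr}\label{regular}
$\Q$ is algebraically closed in $L$.
\end{pr}

\begin{proof}
Let $k_0$ be the algebraic closure of $\Q$ in $L$. It is a number field. It is Galois over $\Q$, because $L/K$ is Galois and $K/\Q$ is purely transcendental. The restriction of $v_p$ to $k_0$ is integer valued and takes the value $1$ on $p$. So it defines a prime of $k_0$ with ramification index one over $p$. As $k_0/\Q$ is Galois, $p$ is unramified in $k_0$. This holds for every $p$, so $k_0=\Q$ by Minkowski's theorem.
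\end{proof}

\begin{pr}\label{sign}
The algebraic closure $k'$ of $\Q$ in $L'$ is contained in $\Q(\sqrt{-1})$.
\end{pr}

\begin{proof}
The extension $L'/L$ is abelian of exponent dividing $2$. By Proposition~\ref{regular}, so is $k'/\Q$, since $k'$ and $L$ are linearly disjoint. Thus $k'$ is generated by square roots of squarefree integers $a$.

If $\sqrt a\in L'$, then Kummer theory shows that $a$ is a square in $L$ times a product of conjugates of the $f_j$. So $v_p(a)$ is even for all $p$, and $a=\pm1$.
\end{proof}

To pass to finite fields we use the following uniform version of the Chebotarev density theorem \cite[Theorem~9.7.13]{KatzSarnak}.

\begin{pr}\label{chebotarev}
Let $T$ be smooth with geometrically connected fibers over a nonempty open subscheme of $\Spec\Z$. Let $T'\to T$ be a connected finite \'etale Galois cover with group $A$. Suppose that its monodromy group on every geometric fiber of $T$ is the same normal subgroup $H$, and that $A/H$ is abelian.

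Then the Frobenius elements of all points of $T(\F_q)$ lie in a single coset $\gamma_q$ of $H$. For a conjugation invariant set $C\subset A$, the proportion of points with Frobenius in $C$ is $|C\cap\gamma_q|/|H|+O(q^{-1/2})$, where the implied constant does not depend on $q$.
\end{pr}

\section{Pairs of solutions}\label{twosolutions}

In this section $k$ is any field and $G$ is split reductive over $k$, with Borel subgroup $B\subset P$. A \emph{rational} variety is a geometrically integral $k$-variety with purely transcendental function field. The following lemma is a weak form of the decompositions in \cite{Deodhar,Curtis}.

\begin{lm}\label{deodhar}
Let $u$ and $w$ be elements of the Weyl group. The cell $BuB/B$ is a finite disjoint union of locally closed rational subvarieties, each of which lies in a single translated cell $wBvB/B$.
\end{lm}

\begin{proof}
We induct on the length of $u$, the case $u=1$ being clear. Write $u=u's>u'$ with $s$ a simple reflection, and let $\rho\colon G/B\to G/P_s$ be the corresponding $\bbP^1$-bundle. The pullback of $\rho$ to $Bu'B/B$ has a tautological section $\sigma$. The complement of $\sigma$ maps isomorphically onto $BuB/B$.

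Let $T\subset wBvB/B$ be one of the pieces of $Bu'B/B$, and let $\mathcal P\to T$ be the restriction of the pulled back bundle. The set $\rho^{-1}(wBvP_s/P_s)$ is the union of the cells $wBvB/B$ and $wBvsB/B$. The smaller of the two is a section of $\rho$, and it gives a second section $\sigma'$ of $\mathcal P$. There are two cases.
\begin{itemize}
\item If $v<vs$, then $\sigma'=\sigma$, and $\mathcal P\setminus\sigma$ lies in $wBvsB/B$.
\item If $v>vs$, then $\sigma'$ is disjoint from $\sigma$ and lies in $wBvsB/B$, while $\mathcal P\setminus(\sigma\cup\sigma')$ lies in $wBvB/B$.
\end{itemize}
A $\bbP^1$-bundle with a section is Zariski locally trivial. So each new piece is birational to $T$ or to $T\times\bbA^1$.
\end{proof}

Define $X\to\calB=(G/B)^m$ using Schubert cells in $G/P$, as in Section~\ref{setup}. By a dimension count, its generic fiber is finite and contains all the solutions of the generic instance.

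\begin{pr}\label{steinberg}
If $z\in X\times_{\calB}X$ lies over the generic point of $\calB$, then its residue field is purely transcendental over $k$.
\end{pr}

\begin{proof}
The generic fiber is finite, so $z$ is the generic point of an irreducible component of $X\times_\calB X$. This component is stable under the connected group $G$. Therefore $z$ maps to the generic point of a $G$-orbit $O=G\cdot(P,wP)$ in $G/P\times G/P$.

Choose $w$ so that $BwP/P$ is open in $PwP/P$. Let $N_w\subset B$ be the unipotent subgroup that maps isomorphically onto this cell, and let $N^-$ be the unipotent radical of the opposite parabolic. The map
\[
N^-\times N_w\to O,\qquad (y,y')\mapsto yy'\cdot(P,wP),
\]
is an open immersion of an affine space $O'$. Translating the reference flags by $yy'$ identifies the part of $X\times_\calB X$ over $O'$ with $O'\times C_1\times\cdots\times C_m$. Here $C_a\subset G/B$ is the set of reference flags for which both $P$ and $wP$ lie in the $a$-th cell.

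Each $C_a$ is the intersection of a $P$-orbit with the translate of that orbit by $w$. So it is a union of sets $BuB/B\cap wBvB/B$. By Lemma~\ref{deodhar}, $O'\times\prod C_a$ is a finite union of locally closed rational subvarieties. The point $z$ lies in one of them. Being the generic point of a component, it is the generic point of that subvariety.
\end{proof}

\section{The monodromy of the lines and their indices}\label{lines}

Let $n\geq3$ be odd. A codimension two plane $\Pi_j\subset\bbP^n$ with chosen equations $\alpha_j,\beta_j$ gives a nonzero decomposable $2$-form $\omega_j=\alpha_j\wedge\beta_j$. In this section $\calB$ is the scheme over $\Z[1/2]$ of $(2n-2)$-tuples of such forms. We let $X\subset\Gr(2,n+1)\times\calB$ be the locus where every $\omega_j$ vanishes on the $2$-dimensional subspace $V$. The geometric fibers of $X$ over $\Z[1/2]$ are irreducible, and $\pi\colon X\to\calB$ is proper.

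Choose a basis $e_0,e_1$ of $V$ and a complement $Q$. The nearby subspaces are graphs of maps $x\in\Hom(V,Q)$, and the equations of the fiber of $\pi$ are
\begin{equation}\label{localeq}
\omega_j(e_0+xe_0,\;e_1+xe_1)=\lambda_j(x)+\omega_j(xe_0,xe_1)=0,
\end{equation}
with $\lambda_j$ linear. The index of the line $\ell=\bbP V$ is the Jacobian determinant $i(\ell)=\det(\lambda_1,\ldots,\lambda_{2n-2})$, taken with respect to the matrix entries of $x$ \cite[\S\S2--3]{SW}. Because $n$ is odd, it is a section of the square of a line bundle on $X$.

Suppose that $\ell\not\subset\Pi_j$. We may then arrange that $\alpha_j|_V=0$, and we have
\[
\lambda_j(x)=\alpha_j(xp_j)
\]
for a vector $p_j\in V$ representing the point $\ell\cap\Pi_j$. So $\lambda_j$ is a rank one tensor, giving a point of the Segre variety $\Sigma=\bbP^1\times\bbP^{n-2}$. Every rank one tensor arises in this way. The forms with a given $\lambda_j$ are the $\omega_j+\alpha_j\wedge\gamma$ with $\gamma|_V=0$. The locus where $\ell\subset\Pi_j$ for some $j$ has codimension $3$ in $X$, and $X$ is smooth away from it.

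Let $U\subset\calB$ be the complement of the image of the locus $i=0$. Since $\Sigma$ spans its ambient space, $U$ meets the fiber over every odd prime. Over $U$ the map $\pi$ is finite \'etale of degree $N$. The square roots of $i$ define a further \'etale double cover of $X_U$. So we obtain a monodromy representation into the group $\{\pm1\}^N\rtimes S_N$ of signed permutations. Define the character
\[
\chi(\epsilon,\sigma)=\sgn(\sigma)\prod_j\epsilon_j .
\]
The double cover of $U$ attached to $\chi$ is given by the square root of the determinant of $\Tr\langle i\rangle$. By \eqref{SWcount} for the generic configuration, and since $U$ is normal,
\begin{equation}\label{chi}
\text{$\chi$ corresponds to the cover }U\Bigl[\sqrt{(-1)^{N/2}}\,\Bigr]\to U .
\end{equation}

For the next three statements we work over an algebraically closed field of characteristic not $2$.

\begin{lm}\label{twotransitive}
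The monodromy acts doubly transitively on the $N$ lines.
\end{lm}

\begin{proof}
For two distinct lines, the forms vanishing on both make up the intersection of two distinct irreducible divisors, which has codimension $2$. So the part of $X\times_\calB X$ over a non-diagonal $\GL_{n+1}$-orbit $O$ of pairs of lines has dimension $\dim O+\dim\calB-2\dim\Gr(2,n+1)$. It can dominate $\calB$ only if $O$ is the open orbit, which consists of pairs of skew lines.

The planes meeting two skew lines form an irreducible variety, since they are parametrized by choosing a point on each line and then a plane through both points. Hence $X_U\times_UX_U$ minus the diagonal is irreducible.
\end{proof}

\begin{lm}\label{fold}
There is an irreducible divisor $D\subset\calB$ over whose general point exactly two of the lines come together. They do so at a point of simple ramification, where $i$ vanishes to order one. At the remaining lines $i$ is nonzero.
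\end{lm}

\begin{proof}
Let $R$ be the divisor $i=0$ in the smooth locus of $X$ described above. It is the locus where some nonzero $\phi\in\Hom(V,Q)$ is killed by all the $\lambda_j$.

\emph{$R$ is irreducible.} Fix $V$. Each nonzero $\phi$ defines a hyperplane section $\Sigma_\phi$ of $\Sigma$, of dimension $n-2$. If $\phi$ has rank two, this section is reduced and irreducible, and therefore spans its hyperplane. The rank two maps, together with $2n-2$ points of $\Sigma_\phi$, form an irreducible family of dimension
\[
(2n-3)+(2n-2)(n-2)=\dim\Sigma^{2n-2}-1 .
\]
The rank one maps give a smaller family, since $n-1<2n-3$. So $R$ is irreducible. At its general point, $\phi$ is unique up to scale and has rank two. There is a unique relation $\sum a_j\lambda_j=0$ up to scale, and all the $a_j$ are nonzero.

\emph{The ramification is simple.} By \eqref{localeq}, the fiber of $\pi$ has length two at such a point if $\sum_j a_j\omega_j(\phi e_0,\phi e_1)\neq0$. Replacing $\omega_1$ by $\omega_1+\alpha_1\wedge\gamma$ leaves the $\lambda_j$ unchanged and adds $a_1(\alpha_1\wedge\gamma)(\phi e_0,\phi e_1)$ to this sum. For a general point of $\Sigma_\phi$ we have $\alpha_1\circ\phi\neq0$, so the added term is nonzero for a suitable $\gamma$. Hence the length is two at a general point of $R$.

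As the characteristic is not $2$, near such a point $\pi$ is formally $(y,z_2,z_3,\ldots)\mapsto(y^2,z_2,z_3,\ldots)$. So $i$ vanishes to order one along $R$, and the closure $D$ of $\pi(R)$ is a divisor.

\emph{There is only one ramified line.} Let $b$ be a general point of $D$. For dimension reasons, every point over $b$ with $i=0$ is a general point of $R$. At each such point the image of $d\pi$ is $T_bD$. On the other hand, this image is the hyperplane
\[
\sum_j a_j\,\delta\omega_j(e_0,e_1)=0 .
\]
Consider a tangent vector whose $j$-th entry is $\gamma\wedge\xi$ and whose other entries vanish, where $\gamma\in\langle\alpha_j,\beta_j\rangle$ and $\xi$ is any linear form. Write $V=\langle p_j,v\rangle$. Then $(\gamma\wedge\xi)(p_j,v)=-\gamma(v)\xi(p_j)$. So this vector lies in the hyperplane for every $\gamma$ exactly when $\xi(p_j)=0$. Thus $T_bD$ determines the points $p_j$. They span $V$, so $V$ is unique.
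\end{proof}

\begin{pr}\label{signedmonodromy}
The geometric monodromy group of the lines together with the square roots of their indices is $\ker\chi$.
\end{pr}

\begin{proof}
By \eqref{chi}, the group is contained in $\ker\chi$. By Lemma~\ref{fold}, a generator $\tau$ of tame inertia along $D$ exchanges two lines, permutes their four square roots cyclically, and fixes all the other square roots. So $\tau^2$ changes exactly two signs.

By Lemma~\ref{twotransitive}, the conjugates of $\tau^2$ give every change of two signs. Moreover, the image in $S_N$ is doubly transitive and contains a transposition, so it is all of $S_N$. The group therefore has order at least $2^{N-1}N!=|\ker\chi|$.
\end{proof}

\section{Proofs of the main theorems and two examples}\label{proofs}

\begin{proof}[Proof of Theorem~\ref{constants}]
Parts (1) and (2) are Propositions~\ref{regular} and~\ref{sign}.

For (3), let $Y'$ be the normalization of $U[1/2]$ in $L'$. It is a finite \'etale Galois cover with group $A=\Gal(L'/K)$, because the $f_j$ are units. Put $H=\Gal(L'/Kk')$. The scheme $Y'$ is defined over $\calO_{k'}[1/2]$, and its generic fiber is geometrically irreducible. By \cite[Th\'eor\`eme~9.7.7]{EGA}, so are all but finitely many of its fibers. Hence, outside a finite set $S$ of primes, Proposition~\ref{chebotarev} applies with these $A$ and $H$.

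The coset $\gamma_q$ is the Frobenius element of $\F_q$ in $\Gal(k'/\Q)$. By (2), it depends only on $q$ modulo $4$. The type of a point of $U(\F_q)$ is determined by its Frobenius class, and the instances outside $U$ make up a proportion $O(q^{-1})$. So we let $\mu_{q\bmod4}$ be the image of the uniform measure on $\gamma_q$. By (1), $H$ surjects onto $\Gal(L/K)$. So each coset maps to the uniform measure on $\Gal(L/K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{regular}, $Y_\Q$ is geometrically irreducible, and so is $Y_{\F_p}$ for large $p$. Apply Proposition~\ref{chebotarev} to $Y\to U$, with $A=H=\Gal(L/K)$. For all large $p$ it gives a point $u\in U(\F_p)$ with trivial Frobenius. By Corollary~\ref{etale}, this instance is transverse with $c$ rational solutions. It remains so over every extension of $\F_p$.

Since $U$ is smooth, $u$ lifts to a point of $U(\Z_p)$. The fiber of $\pi$ over this point is a finite \'etale $\Z_p$-scheme with split special fiber, so it is split. This gives the required instance over $\Q_p$.
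\end{proof}

\begin{proof}[Proof of Corollary~\ref{counts}]
Let $\beta\in\GW(\Q)$ map to $\Tr_{E/K}\langle f\rangle$. We use the second residue maps on Witt groups of symmetric bilinear forms \cite[Chapter~IV]{MH}.

The local ring of $U$ at the generic point of $U_{\F_p}$ has uniformizer $p$ and residue field $\F_p(\calB)$. Over this ring, $X$ is finite \'etale and $f$ is a unit. So $\Tr_{E/K}\langle f\rangle$ is unimodular there, and its residue vanishes. That residue is the image of $\partial_p\beta$ under $\W(\F_p)\to\W(\F_p(\calB))$. This map is injective, since the extension is purely transcendental.

Thus $\partial_p\beta=0$ for all $p$. By \cite[IV.2.1]{MH}, the Witt class of $\beta$ is a multiple of $\langle1\rangle$. So $\beta$ is an integer combination of $\langle1\rangle$ and $h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{converse}]
We use the notation of Section~\ref{lines}. The transverse configurations over $\F_q$ are the points of $U(\F_q)$. A solution of degree $e$ gives a cycle of length $e$ in the Frobenius signed permutation. The product of the signs along this cycle is $+1$ exactly when the index is a square. So the data $(e_j,a_j)$ specify a conjugacy class $C$ of signed permutations, and (1) says that $C$ contains the Frobenius element of some point.

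The determinant of $\Tr_{\F_{q^e}/\F_q}\langle a\rangle$ has quadratic character $(-1)^{e-1}$ times that of $a$. Elements of $\GW(\F_q)$ are classified by rank and determinant. So (2) says that $\chi(C)$ is the quadratic character of $(-1)^{N/2}$ in $\F_q$.

By \eqref{chi}, this is the condition that $C$ lie in the coset $\gamma_q$ of $\ker\chi$. Hence (1) implies (2). By Proposition~\ref{signedmonodromy}, we may apply Proposition~\ref{chebotarev} over all of $\Z[1/2]$, with $H=\ker\chi$. It shows that once $q$ is large in terms of $n$, every class in $\gamma_q$ occurs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pairs}]
The first assertion is Proposition~\ref{steinberg}. Suppose that the generic instance is transverse, and let $U\subset\calB$ be a dense open set of transverse instances over which $X$ is finite.

If $c\geq2$, choose a component of $X_U\times_UX_U$ other than the diagonal. If $c=1$, take the diagonal. This component is rational, so its $k$-points are dense, and they map to a dense subset of $U$. Each of them gives an instance with $\min(c,2)$ distinct rational solutions. If $c=3$, the remaining solution is fixed by the Galois group of $k$, so it is rational too.
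\end{proof}

\subsection{Examples}
Take $n=3$ in Theorem~\ref{converse}, so that $N=2$ and $\ker\chi$ is cyclic of order $4$. As $q\to\infty$, the configurations of four lines in $\bbP^3_{\F_q}$ are distributed as follows.
\[
\begin{array}{l|cc}
\text{solutions} & q\equiv1\bmod 4 & q\equiv3\bmod 4\\ \hline
\text{two rational, both indices square} & 1/4 & 0\\
\text{two rational, exactly one index square} & 0 & 1/2\\
\text{two rational, neither index square} & 1/4 & 0\\
\text{one quadratic, index square} & 0 & 1/2\\
\text{one quadratic, index nonsquare} & 1/2 & 0
\end{array}
\]
The zeros are the restrictions found in \cite{SW}. The two columns differ, so $\sqrt{-1}$ does occur in Theorem~\ref{constants}(2).

The second example shows why our arguments cannot decide the real question. Consider the problem of finding the roots of $x^4+ax+b$. The incidence scheme is $\bbA^2_\Z$, with coordinates $x$ and $a$. It is generically \'etale over the $(a,b)$-plane modulo every prime, since $4x^3+a$ is primitive. So the proof of Theorem~\ref{main} applies, and all four roots are rational for suitable $a,b\in\Q_p$ when $p$ is large. Two distinct roots determine $a$ and $b$ rationally, so the conclusion of Theorem~\ref{pairs} holds as well. But a real polynomial of this form is strictly convex, and has at most two real roots. A proof that Schubert problems on flag varieties are enumerative over $\R$ would have to exclude inequalities of this kind.

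\end{document}
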